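\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
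\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The optimal rate of strong confluence]{The optimal rate of strong confluence of geodesics in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia and Kavvadias proved that in $\gamma$-Liouville quantum gravity, a sequence of geodesics which converges in the Hausdorff sense eventually agrees with its limit away from the endpoints. Their theorem gives no rate. They conjectured that two geodesics at Hausdorff distance $\eps$ agree outside balls of radius $\eps^{1-o(1)}$ around the endpoints, as Miller and Qian had shown for the Brownian map. We prove this conjecture for all $\gamma\in(0,2)$ and determine the exact order of the radius. Almost surely, for all small $\eps$, the radius $C\eps\log\eps^{-1}$ suffices for all pairs of geodesics simultaneously, and the radius $c\eps\log\eps^{-1}$ does not. The constants $c,C>0$ depend only on $\gamma$. We also obtain the same upper bound for Euclidean distances, and a Gaussian tail for the number of disjoint macroscopic geodesics in a square.
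\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In random planar metrics, geodesics which run close to one another tend to share a segment. For geodesics with a common typical endpoint, this was proved by Le Gall \cite{LG10} in the Brownian map and by Gwynne and Miller \cite{GM20a} in $\gamma$-Liouville quantum gravity ($\gamma$-LQG). Gwynne, Pfeffer and Sheffield \cite{GPS22} extended the latter result to geodesics which start near a typical point.

\emph{Strong confluence} concerns all geodesics at once, including those with exceptional endpoints. It says that two geodesics at small Hausdorff distance $\eps$ coincide outside small balls, of radius $\delta$ say, around their endpoints. For the Brownian map, which corresponds to $\gamma=\sqrt{8/3}$, Miller and Qian \cite[Theorem 1.1]{MQ20} proved this with $\delta=\eps^{1-u}$ for any $u>0$. They obtained $\delta=C\eps\log\eps^{-1}$ under the stronger hypothesis that one geodesic stays close to a single side of the other \cite[Theorem 1.2]{MQ20}, and they predicted that this order is optimal there.

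For general $\gamma\in(0,2)$, strong confluence was established by Bhatia and Kavvadias \cite{BK25}, who later applied it to zero-one laws along geodesics \cite{BK26}. Their theorem is qualitative. In \cite[Remark 3]{BK25} they suggest that their method could be adapted to give $\delta=\eps^\beta$ for some $\beta\in(0,1)$. They also conjecture that $\delta=\eps^{1-o(1)}$ is true, while noting that it seems to be beyond that method. In this paper we prove the conjecture and find the exact order of $\delta$.

\begin{theorem}[informal]
For every $\gamma\in(0,2)$, the optimal radius in the strong confluence of $\gamma$-LQG geodesics is of order $\eps\log\eps^{-1}$.
\end{theorem}

\subsection{The $\gamma$-LQG metric and the main results}
Fix $\gamma\in(0,2)$. Let $h$ be a whole plane Gaussian free field (GFF) with average zero on the unit circle, and let $D_h$ be the $\gamma$-LQG metric of \cite{DDDF20,GM21}. A \emph{geodesic} is a $D_h$-shortest path. We parametrise it by $D_h$-length and identify it with its range. We write $\cB_\delta(z)$ for the open $D_h$-ball and $d_H$ for the Hausdorff distance induced by $D_h$.

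\begin{theorem}[formal, upper bound]\label{thm:upper}
There is a deterministic $C=C(\gamma)$ such that almost surely, for every bounded $U\subseteq\CC$, there is $\eps_0>0$ with the following property. Let $\eps\in(0,\eps_0)$ and $\delta=C\eps\log\eps^{-1}$. Let $P$ be any geodesic with endpoints $u,v\in U$, and let $P'$ be any geodesic.
\begin{enumerate}[(a)]
\item If every point of $P$ is within $D_h$-distance $\eps$ of $P'$, then $P\setminus P'\subseteq\cB_\delta(u)\cup\cB_\delta(v)$.
\item If $d_H(P,P')\le\eps$, then
\begin{equation}\label{eq:main}
(P\setminus P')\cup(P'\setminus P)\subseteq\cB_\delta(u)\cup\cB_\delta(v).
\end{equation}
\end{enumerate}
Both statements remain true for $D_h$-geodesics if the distances in the hypotheses and the balls in the conclusions are all taken to be Euclidean.
\end{theorem}

\begin{theorem}[formal, lower bound]\label{thm:lower}
There is a deterministic $c=c(\gamma)>0$ such that almost surely, for every non-empty open $U\subseteq\CC$ and all small enough $\eps$, some point $u\in U$ has the following property. For every $v\notin U$ and every geodesic $P$ from $u$ to $v$, there is a geodesic $P'$ ending at $v$ with
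\[
d_H(P,P')\le\eps\qquad\text{and}\qquad P\big([0,c\eps\log\eps^{-1}]\big)\cap P'=\emptyset.
\]
\end{theorem}

\begin{remark}
By Theorem \ref{thm:lower}, the inclusion \eqref{eq:main} fails for $\delta=c\eps\log\eps^{-1}$. It fails even if one considers only geodesics of macroscopic length, as in \cite[Remark 3]{BK25}. To our knowledge both bounds are new also for $\gamma=\sqrt{8/3}$, where the best rate known for the ordinary Hausdorff distance was $\eps^{1-u}$. The qualitative results of \cite{BK25} are an input to Theorem \ref{thm:upper}, and we do not reprove them.
\end{remark}

The proof of Theorem \ref{thm:upper} also controls the number of disjoint geodesics. Tightness of such a count was used in \cite[Section 6.1]{BK25} to bound the degree of geodesic stars.

\begin{proposition}\label{prop:disjoint}
There is $c=c(\gamma)>0$ such that for all large $k$, the probability that $[0,1]^2$ contains $k$ pairwise disjoint geodesics of Euclidean diameter at least $1/2$ is at most $e^{-ck^2}$.
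\end{proposition}

\subsection{Proof outline}
By compactness, the theorem of \cite{BK25} gives a local event of high probability on which sufficiently close geodesics crossing an annulus must meet. A localisation of this kind already appears in \cite[Section 6.1]{BK25}. The difficulty is that the Euclidean size of a $D_h$-ball of radius $\eps$ varies by powers of $\eps$ along a geodesic. An argument at any one Euclidean scale therefore loses a power of $\eps$.

We let the geodesic choose the scales. Suppose that $P$ is $\eps$-close to $P'$ and disjoint from it. Call a dyadic square \emph{heavy} if $P$ visits it at two times at least $M\eps$ apart, where $M$ is a large constant. The heavy squares form a tree, and the length of $P$ is at most a constant times $\eps$ times the size of this tree. The local event fails around every heavy square, except for $O(\log\eps^{-1})$ squares near the endpoints of $P$. In Section \ref{sec:tree} we show that a local event of high probability cannot fail at half of the squares of any large tree, whatever its shape. So the tree has size $O(\log\eps^{-1})$, and Theorem \ref{thm:upper} follows (Section \ref{sec:upper}).

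The estimate on trees plays the role of the usual near-independence lemmas for concentric annuli \cite[Lemma 3.1]{GM20b} and for separated balls of equal size \cite[Lemma 2.7]{GM21}. It handles all locations and scales together, by means of a Gaussian H\"older inequality from \cite{CDP15}.

For Theorem \ref{thm:lower} (Section \ref{sec:lower}), we make $n$ consecutive concentric annuli into a tube of bounded circumference, and divide the tube by walls into two lanes. A geodesic would cross a wall if the other lane became much shorter than its own. We prevent this by placing tolls in the lanes, chosen one after another so that the two lengths stay within a constant of each other. This configuration has probability at least $e^{-Cn}$, so it occurs somewhere with $n$ of order $\log\eps^{-1}$. The general technique of steering geodesics with bump functions and absolute continuity is taken from \cite{GM21,BK25}.

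\textbf{Notational comments.} $B_r(z)$ is the open Euclidean disc and $\A_{r,R}(z)=B_R(z)\setminus\overline{B_r(z)}$. We omit $z$ when $z=0$. Without a subscript, $\dist$ and $\diam$ are Euclidean. The length of a path $\sigma$ in the LQG metric under consideration is $\ell(\sigma)$. Constants may depend on $\gamma$. All $\sigma$-algebras are completed, so the analytic and co-analytic events obtained by quantifying over paths are measurable.

\section{Preliminaries}
\subsection{Gaussian free field}
See \cite{BP25} for background. Let $h_r(z)$ be the average of $h$ on $\partial B_r(z)$. The field $h^{z,r}=h(z+r\,\cdot)-h_r(z)$ has the same law as $h$. For an open set $O$, let $\cF(O)$ be the $\sigma$-algebra generated by the variables $(h,f)$ with $f\in C_c^\infty(O)$ and $\int f=0$. It records $h|_O$ modulo an additive constant. With $\|\varphi\|_\nabla^2=\frac1{2\pi}\int|\nabla\varphi|^2$, every such $f$ satisfies
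\begin{equation}\label{eq:var}
\Var(h,f)=\sup\Big\{\Big(\int f\varphi\Big)^2:\varphi\in C_c^\infty(\CC),\ \|\varphi\|_\nabla\le1\Big\}.
\end{equation}
Let $\Phi$ be a deterministic Lipschitz function with compact support in $B_1$. By the Cameron--Martin theorem, the law of $h+\Phi$ is equivalent to that of $h$, and its density has second moment $e^{\|\Phi\|_\nabla^2}$. By Cauchy--Schwarz, for every measurable set $F$ of fields,
\begin{equation}\label{eq:CM}
\PP(h\in F)\ge\PP(h+\Phi\in F)^2\,e^{-\|\Phi\|_\nabla^2}.
\end{equation}

\subsection{The $\gamma$-LQG metric $D_h$}
Let $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of $\gamma$-LQG. For an open set $O$, let $D_h(x,y;O)$ be the infimum of the lengths of paths from $x$ to $y$ in $O$. A path attaining it is an \emph{$O$-geodesic}. A geodesic contained in $O$ is an $O$-geodesic. We use the following almost sure properties, from \cite[Theorem 1.2]{GM21} and \cite[Theorem 1.7, Lemma 3.8]{DFGPS20}.
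\begin{enumerate}
\item $D_h$ is a length metric which induces the Euclidean topology, and closed $D_h$-balls are compact. Hence geodesics exist, and $D_h(\cdot,\cdot;O)$ is finite and continuous when $O$ is connected.
\item \textbf{Locality}: for fixed $O$, the metric $D_h(\cdot,\cdot;O)$ is determined by $h|_O$.
\item \textbf{Weyl scaling}: for continuous $f$, the $D_{h+f}$-length of a path is the integral of $e^{\xi f}$ against its $D_h$-length.
\item \textbf{Coordinate change}: for fixed $z$ and $r$,
\begin{equation}\label{eq:scale}
D_h(z+rx,z+ry)=r^{\xi Q}e^{\xi h_r(z)}D_{h^{z,r}}(x,y)\qquad\text{for all }x,y\in\CC.
\end{equation}
\item \textbf{H\"older continuity}: fix $\chi\in(0,\xi(Q-2))$. Then $D_h(x,y)/|x-y|^\chi$ is bounded over distinct $x,y$ in any compact set.
\end{enumerate}
In particular, a property of $D_h(\cdot,\cdot;O)$ which is unchanged when the metric is multiplied by a constant defines an event in $\cF(O)$.

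\subsection{Confluence of geodesics}
The first of the following results is used for the upper bound and the second for the lower bound.

\begin{proposition}[{\cite[Theorem 2, Proposition 5]{BK25}}]\label{prop:BK}
Almost surely, the following hold for every geodesic $P\colon[0,L]\to\CC$.
\begin{enumerate}[(i)]
\item If geodesics $P_j$ converge to $P$ in the Hausdorff sense and $\delta>0$, then for all large $j$ the symmetric difference of $P_j$ and $P$ lies in $\cB_\delta(P(0))\cup\cB_\delta(P(L))$.
\item If $0<s<t<L$, then $P|_{[s,t]}$ is the only geodesic from $P(s)$ to $P(t)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2]{GPS22}}]\label{prop:GPS}
Almost surely, each neighbourhood $V$ of $0$ contains a neighbourhood $V'$ of $0$ and a point $Z\in V\setminus V'$ such that all geodesics from points of $V'$ to points of $\CC\setminus V$ pass through $Z$.
\end{proposition}

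\subsection{A Gaussian H\"older inequality}
The next result is a form of the Brascamp--Lieb inequality.

\begin{proposition}[{\cite[Theorem 1(i)]{CDP15}}]\label{prop:CDP}
Let $X_1,\dots,X_m$ be finite-dimensional, centred, jointly Gaussian vectors, and let $q\ge1$. Suppose that $\Var\sum_i\langle\alpha_i,X_i\rangle\le q\sum_i\Var\langle\alpha_i,X_i\rangle$ for all vectors $\alpha_1,\dots,\alpha_m$. Then $\EE\prod_if_i(X_i)\le\prod_i(\EE f_i(X_i)^q)^{1/q}$ for all measurable $f_i\ge0$.
\end{proposition}

\section{Local events along trees of dyadic squares}\label{sec:tree}
This section involves only the GFF. Its aim is Proposition \ref{prop:tree}. We begin with a decoupling inequality in the spirit of the checkerboard estimate of \cite{GRS75} for the massive free field. The point is that the radii are arbitrary.

\begin{lemma}\label{lem:decouple}
There is an absolute constant $\kappa\ge1$ with the following property. Let $O$ be $B_1$ or $\A_{1,7}$. Let $O_i=z_i+r_iO$, $1\le i\le m$, be deterministic sets which cover no point more than $J$ times. If each $Y_i$ is $\cF(O_i)$-measurable with values in $[0,1]$, then
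\[
\EE\prod_iY_i\le\prod_i(\EE Y_i)^{1/(\kappa J)}.
\]
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(\CC)$. By the Poincar\'e inequality and the Sobolev extension theorem, there are compactly supported $\varphi_i\in H^1(\CC)$ such that $\varphi_i-\varphi$ is constant on $O_i$ and $\int|\nabla\varphi_i|^2\le\kappa\int_{O_i}|\nabla\varphi|^2$. The constant $\kappa$ does not depend on $z_i$ or $r_i$, because the Dirichlet energy is scale invariant. Thus $\sum_i\|\varphi_i\|_\nabla^2\le\kappa J\|\varphi\|_\nabla^2$. For mean-zero $f_i\in C_c^\infty(O_i)$, \eqref{eq:var} and Cauchy--Schwarz give
\[
\Big(\int\varphi\sum_if_i\Big)^2=\Big(\sum_i\int\varphi_if_i\Big)^2\le\kappa J\|\varphi\|_\nabla^2\sum_i\Var(h,f_i).
\]
By \eqref{eq:var} again, $\Var\sum_i(h,f_i)\le\kappa J\sum_i\Var(h,f_i)$.

For each $i$, choose a sequence of mean-zero test functions in $O_i$ whose pairings with $h$ generate $\cF(O_i)$. Let $X_i^n$ be the vector of the first $n$ pairings. Apply Proposition \ref{prop:CDP} with $q=\kappa J$ to the variables $\EE[Y_i\mid X_i^n]$, and let $n\to\infty$ using martingale convergence. The lemma follows since $Y_i^q\le Y_i$.
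\end{proof}

A \emph{dyadic square} is a closed square of side $s=2^{-j}$, $j\ge0$, with corners in $s\mathbb Z^2$. For such a square $S$, with centre $z_S$ and side $s_S$, we call $\A_{s_S,7s_S}(z_S)$ its \emph{inner annulus} and $\A_{16s_S,112s_S}(z_S)$ its \emph{outer annulus}. Both surround $S$.

The annuli of squares of different sizes can overlap many times. The next lemma removes this overlap while keeping a fixed proportion of the squares. The count in its proof is of the type familiar from well-separated pair decompositions \cite{CK95}.

\begin{lemma}\label{lem:select}
Let $J=2^{21}$. Every finite set $\cS$ of dyadic squares has a subset $\cS'$ with $|\cS'|\ge|\cS|/J$ such that either the inner annuli or the outer annuli of the squares of $\cS'$ cover no point more than $J$ times.
\end{lemma}
\begin{proof}
Go through $\cS$ in order of non-decreasing side. Select $S$ if $B_{7s_S}(z_S)$ is disjoint from the corresponding discs of the squares already selected. Let $Y$ be the set of centres of the selected squares. The selected squares have disjoint inner annuli, so we are done unless
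\begin{equation}\label{eq:Ysmall}
|Y|<|\cS|/J.
\end{equation}
Every $S\in\cS$ satisfies $\dist(z_S,Y)<14s_S$. Call $S$ \emph{split} if $Y\cap B_{113s_S}(z_S)$ contains two points at distance at least $s_S$.

If $S$ is not split, then $Y\cap B_{113s_S}(z_S)\subseteq B_{15s_S}(z_S)$. Hence every $w$ in its outer annulus satisfies $s_S\le\dist(w,Y)\le126s_S$. For a given $w$, this leaves at most $7$ possible sides, and at most $225^2$ squares of each side. So the outer annuli of the squares which are not split cover no point more than $J$ times. It remains to show that at most half of the squares are split.

Let $\mathsf N(\rho)$ be the largest size of a subset of $Y$ with all mutual distances at least $\rho$. Let $n_s$ be the number of split squares of side $s$. We claim that
\begin{equation}\label{eq:telescope}
\mathsf N(s/2)\ge\mathsf N(256s)+2^{-16}n_s.
\end{equation}
Let $Y'\subseteq Y$ attain $\mathsf N(256s)$. By sorting centres into residue classes, choose at least $2^{-16}n_s$ split squares of side $s$ whose centres are at mutual distance at least $256s$. For each chosen $S$, the disc $B_{114s}(z_S)$ contains at most one point of $Y'$. So one of the two points which make $S$ split is at distance at least $s/2$ from $Y'$. The points obtained from different chosen squares are at distance at least $30s$ from each other. Adding them to $Y'$ proves \eqref{eq:telescope}.

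Summing \eqref{eq:telescope} over dyadic $s$ and telescoping gives $\sum_sn_s\le9\cdot2^{16}|Y|$. By \eqref{eq:Ysmall}, this is at most $|\cS|/2$.
\end{proof}

Fix $p=(32e)^{-2\kappa J^2}$ with $J=2^{21}$. Given an event $G\in\cF(\A_{1,7})$, let $G_r(z)\in\cF(\A_{r,7r}(z))$ be the event that $G$ occurs for $h^{z,r}$. Call a dyadic square $S$ \emph{bad} if neither $G_{s_S}(z_S)$ nor $G_{16s_S}(z_S)$ occurs. A \emph{forest} is a finite set of dyadic squares which contains the dyadic parent of each of its members of side less than $1$. A \emph{tree} is a forest with exactly one square of side $1$, called its root.

\begin{proposition}\label{prop:tree}
Suppose that $\PP(G)\ge1-p$.
\begin{enumerate}[(i)]
\item For a fixed root and $m\ge1$, the probability that some tree with this root and $m$ squares has at least $m/2$ bad squares is at most $e^{-m}$.
\item Almost surely, for every compact $K$ there is $N_K<\infty$ such that every forest $\cS$ of squares meeting $K$ satisfies
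\[
|\cS|\le2\,\#\{S\in\cS:S\text{ is not bad}\}+N_K.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:select} and \ref{lem:decouple}, any $j$ given squares are all bad with probability at most $p^{j/(\kappa J^2)}$. A tree is determined by listing the set of children of each of its squares in breadth-first order. So there are at most $16^m$ trees with the given root and $m$ squares, and each has $2^m$ subsets. The probability in (i) is therefore at most $32^mp^{m/(2\kappa J^2)}=e^{-m}$.

By the Borel--Cantelli lemma, almost surely, for each root, every large enough tree has fewer than half of its squares bad. Only finitely many roots meet $K$, and (ii) follows.
\end{proof}

\section{Strong confluence of geodesics with radius $C\eps\log\eps^{-1}$}\label{sec:upper}
\subsection{Defining the local event $G$}
Let $A=\A_{1,7}$, $K_1=\{3\le|w|\le5\}$, $K_2=\{2\le|w|\le6\}$ and $D_A=D_h(\cdot,\cdot;A)$. Given $a\in(0,1)$, $\eta\in(0,a/4)$ and $M>1$, let $G$ be the event that the following hold.
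\begin{enumerate}
\item[(G1)] $D_A(x,y)<D_A(K_1,\partial K_2)$ for all $x,y\in K_1$ with $|x-y|\le a$.
\item[(G2)] If $\sigma,\sigma'\subseteq K_2$ are $A$-geodesics, $\diam\sigma\ge a/4$, and $\dist(x,\sigma')\le\eta$ for all $x\in\sigma$, then $\sigma\cap\sigma'\ne\emptyset$.
\item[(G3)] Some loop in $A$ which winds around $0$ has length less than
\[
M\min\{D_A(x,y):x,y\in K_2,\ |x-y|\ge\eta\}.
\]
\end{enumerate}
These conditions are unchanged when $D_A$ is multiplied by a constant, so $G\in\cF(A)$.

\begin{lemma}\label{lem:G}
The parameters $a,\eta,M$ can be chosen so that $\PP(G)\ge1-p$.
\end{lemma}
\begin{proof}
We choose $a$, then $\eta$, then $M$, so that each condition fails with probability at most $p/3$. By continuity of $D_A$, (G1) almost surely holds for all small $a$. Given $\eta$, (G3) almost surely holds for all large $M$. It remains to show that, given $a$, (G2) almost surely holds for all small $\eta$.

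If it does not, there are disjoint $A$-geodesics $\sigma_j,\sigma_j'\subseteq K_2$ with $\diam\sigma_j\ge a/4$ and $\max_{x\in\sigma_j}\dist(x,\sigma_j')\to0$. These paths are isometric embeddings of intervals in the compact space $(K_2,D_A)$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge uniformly to $A$-geodesics $\sigma$ and $\sigma'$. The limit $\sigma$ is a non-degenerate subarc of $\sigma'$.

Choose a non-degenerate compact interval $I$ in the interior of the domain of $\sigma$, of length less than $D_h(K_2,\partial A)$. Let $I'$ be the interval with $\sigma'(I')=\sigma(I)$. It has the same length as $I$ and lies in the interior of the domain of $\sigma'$. An $A$-geodesic in $K_2$ of length less than $D_h(K_2,\partial A)$ is a geodesic, since any competing path which leaves $A$ is longer. Hence $\sigma_j|_I$ and $\sigma_j'|_{I'}$ are two sequences of geodesics converging to the geodesic $\sigma|_I$. By Proposition \ref{prop:BK}(i), for large $j$ both contain the midpoint of $\sigma|_I$. This contradicts $\sigma_j\cap\sigma_j'=\emptyset$.
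\end{proof}

\textbf{We now fix $a,\eta,M$ as in Lemma \ref{lem:G}. Bad squares are defined using this event $G$.}

\begin{lemma}\label{lem:meet}
Suppose that $G_r(z)$ occurs. Let $P$ be a geodesic which meets $B_r(z)$ and has both endpoints outside $B_{7r}(z)$, and let $P'$ be any geodesic. Then $P\cap P'\ne\emptyset$ in each of the following cases.
\begin{enumerate}[(i)]
\item Every point of $P$ is within Euclidean distance $\eta r$ of $P'$.
\item For some $\eps>0$, every point of $P$ is within $D_h$-distance $\eps$ of $P'$, and $P$ visits $B_r(z)$ at two times at least $M\eps$ apart.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:scale} we may take $z=0$ and $r=1$. We first show that
\begin{equation}\label{eq:close}
\dist(x,P')\le\eta\qquad\text{for all }x\in P\cap K_1.
\end{equation}
Only case (ii) needs an argument. The path $P$ meets the loop in (G3) both before the first of the two visits and after the second. Since $P$ is a geodesic, the loop has length at least $M\eps$. So the minimum in (G3) exceeds $\eps$. A path of length at most $\eps$ starting at $x\in K_1$ therefore cannot reach $\partial B_\eta(x)$. This gives \eqref{eq:close}.

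Now take $x_0\in P$ with $|x_0|=4$. Let $\sigma$ be the part of $P$ from $x_0$ until it next hits $\partial B_{a/4}(x_0)$. Put $B=\overline{B_{a/2}(x_0)}\subseteq K_1$. By \eqref{eq:close} and $\eta<a/4$, every point of $\sigma$ is within Euclidean distance $\eta$ of $P'\cap B$. Let $\sigma'$ be the part of $P'$ between its first and last visits to $B$. It is a geodesic whose endpoints lie in $K_1$ at Euclidean distance at most $a$. By (G1), its length is less than $D_A(K_1,\partial K_2)$, so it stays in $K_2$. Thus (G2) applies to $\sigma$ and $\sigma'$, and they meet.
\end{proof}

\subsection{Disjoint geodesics cannot stay close for long}
In this subsection, $d$ denotes either $D_h$ or the Euclidean metric.

\begin{proposition}\label{prop:short}
There is a deterministic $C_0\ge1$ such that almost surely, for every compact $K$ and all small enough $\eps$, the following holds. If $P\subseteq K$ and $P'$ are disjoint geodesics and $d(x,P')\le\eps$ for all $x\in P$, then $\diam_dP\le C_0\eps\log\eps^{-1}$.
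\end{proposition}
\begin{proof}
Call a dyadic square $S$ \emph{terminal} if $B_{112s_S}(z_S)$ contains an endpoint of $P$. There are at most $2\cdot225^2$ terminal squares of each side. Suppose that $\cS$ is a forest of squares meeting $K$, that its squares have at most $j$ different sides, and that each of them is bad or terminal. Then Proposition \ref{prop:tree}(ii) gives
\begin{equation}\label{eq:forest}
|\cS|\le4\cdot225^2j+N_K.
\end{equation}

\emph{Case 1. $d=D_h$.} Call a dyadic square \emph{heavy} if $P$ visits it at two times at least $M\eps$ apart, and let $\cS$ be the set of heavy squares. A heavy square contains two points of $K$ at $D_h$-distance at least $M\eps$. By H\"older continuity, its side is at least $\eps^{2/\chi}$ once $\eps$ is below a threshold depending only on $h$ and $K$. The parent of a heavy square is heavy. So $\cS$ is a forest with $j\le1+(2/\chi)\log_2\eps^{-1}$ different sides. By Lemma \ref{lem:meet}(ii), applied at $z_S$ with $r=s_S$ and with $r=16s_S$, a heavy square $S$ which is not terminal is bad. Hence \eqref{eq:forest} holds.

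Let $n_K$ be the number of dyadic squares of side $1$ which meet $K$. Every point of $P$ lies in a square which is not heavy and which either has side $1$ or has a heavy parent. At most $n_K+4|\cS|$ such squares meet $K$, and $P$ spends time at most $M\eps$ in each. Therefore
\[
\diam_{D_h}P=\ell(P)\le M\eps\,(n_K+4|\cS|).
\]

\emph{Case 2. $d$ is Euclidean.} Let $s$ be the dyadic number in $[\eps/\eta,2\eps/\eta)$, and let $\cS$ be the forest of squares of side at least $s$ which meet $P$. It has $j\le1+\log_2\eps^{-1}$ different sides. By Lemma \ref{lem:meet}(i), each of its squares is bad or terminal, so \eqref{eq:forest} holds. The connected set $P$ is covered by the squares of $\cS$ of side $s$. Therefore $\diam P\le\sqrt2s|\cS|\le3\eps|\cS|/\eta$.

In both cases the claim follows from \eqref{eq:forest} once $\log\eps^{-1}\ge n_K+N_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
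Choose a compact set $K$ containing every point within $d$-distance $1$ of a geodesic with endpoints in $U$. Let $\eps<1/e$ be small enough for Proposition \ref{prop:short}, and put $\delta_0=C_0\eps\log\eps^{-1}\ge\eps$. We show that the sets in (a) and (b) lie within $d$-distance $2\delta_0$ of $\{u,v\}$. The theorem then holds with $C=3C_0$.

Write $P\colon[0,L]\to\CC$ and $I=\{s\in(0,L):P(s)\in P'\}$. If $I$ is empty, then Proposition \ref{prop:short}, applied to compact subintervals of $(0,L)$, gives $\diam_dP\le\delta_0$. Both claims follow in this case.

Otherwise, let $s_1=\inf I$ and $s_2=\sup I$. By Proposition \ref{prop:BK}(ii), $I$ is an interval, so $P([s_1,s_2])\subseteq P'$. Applying Proposition \ref{prop:short} to compact subintervals of $(0,s_1)$ and $(s_2,L)$ shows that $P([0,s_1])$ and $P([s_2,L])$ have $d$-diameter at most $\delta_0$. This proves (a).

For (b), let $x\in P'\setminus P$. Apply Proposition \ref{prop:short} with the two geodesics exchanged. It shows that the component of $P'\setminus P$ containing $x$ has $d$-diameter at most $\delta_0$. Since $P'$ meets $P$, the closure of this component contains a point $y\in P$. The set $P((s_1,s_2))$ is relatively open in the simple arc $P'$, so it does not contain $y$. Hence $y$ is within $d$-distance $\delta_0$ of $\{u,v\}$, and $x$ is within $2\delta_0$.
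\end{proof}

\subsection{The number of disjoint geodesics}
\begin{proof}[Proof of Proposition \ref{prop:disjoint}]
On $G$, two disjoint $A$-geodesics in $K_2$ of diameter at least $1$ are at Euclidean Hausdorff distance more than $\eta$, by (G2). The space of non-empty compact subsets of $K_2$ is totally bounded. So there is a deterministic $k_0\ge1$ such that, on $G_r(z)$, at most $k_0$ pairwise disjoint geodesics meet both $B_r(z)$ and $\CC\setminus B_{7r}(z)$.

Suppose that there are $k>k_0$ geodesics as in the statement. The dyadic squares in $[0,1]^2$ which meet more than $k_0$ of them form a tree, say with $m$ squares. The tree is finite because the geodesics are at positive distance from each other. Its squares of side at most $2^{-9}$ are bad, because $224\cdot2^{-9}<1/2$. So all but at most $4^9$ of its squares are bad.

Consider the children of squares of the tree which are not themselves in the tree. There are at most $4m$ of them, they tile $[0,1]^2$, and each meets at most $k_0$ of the geodesics. Call their sides $s_i$. The diameters of those which meet a given geodesic add up to at least $1/2$. By Cauchy--Schwarz,
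\[
k/2\le\sqrt2\,k_0\sum_is_i\le\sqrt2\,k_0\sqrt{4m},
\]
so $m\ge k^2/(32k_0^2)$. For large $k$, at least half of the squares of the tree are then bad. By Proposition \ref{prop:tree}(i), such a tree exists with probability at most $2e^{-k^2/(32k_0^2)}$.
\end{proof}

\section{Constructing close geodesics which merge late}\label{sec:lower}
The main step towards Theorem \ref{thm:lower} is the following estimate at unit scale.

\begin{proposition}\label{prop:fork}
There is $C_1\ge1$ such that for every large integer $n$ there is an event $F_n\in\cF(B_1)$ with $\PP(F_n)\ge e^{-C_1n}$ on which, almost surely, some $u\in B_1$ has the following property. For every $v\notin B_1$ and every geodesic $P$ from $u$ to $v$, there is a geodesic $P'$ ending at $v$ with $d_H(P,P')\le C_1$ and $P([0,n])\cap P'=\emptyset$.
\end{proposition}

\subsection{A long sequence of regular annuli}
We need a local version of Proposition \ref{prop:GPS}; compare \cite[Lemma 4.8]{GPS22}. For $0<\lambda<\rho_1<\rho_2<1$, consider the $\A_{\lambda,1}$-geodesics from a point of $\partial B_{\rho_1}$ to a point of $\partial B_{\rho_2}$ which stay in $\overline{\A_{\rho_1,\rho_2}}$. Let $H\in\cF(\A_{\lambda,1})$ be the event that they all have a point in common.

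\begin{lemma}\label{lem:H}
There are $\rho_1,\rho_2$ such that $\PP(H)\ge127/128$ for all small $\lambda$.
\end{lemma}
\begin{proof}
Choose $\rho_2$, then $\rho_1$, then $\lambda$ so small that each of the following fails with probability at most $1/400$.
\begin{itemize}
\item All geodesics between points of $\overline{B_{\rho_2}}$ stay in $B_1$.
\item All geodesics from $\overline{B_{\rho_1}}$ to $\partial B_{\rho_2}$ have a point in common.
\item No geodesic with both endpoints outside $B_{\rho_1}$ meets $\overline{B_\lambda}$.
\end{itemize}
The first uses the continuity of $D_h$, and the second uses Proposition \ref{prop:GPS}. The third follows from Proposition \ref{prop:GPS} with $V=B_{\rho_1}$, since a geodesic which has both endpoints outside $V$ and meets $V'$ would visit $Z$ twice. By the first and third properties, $\A_{\lambda,1}$-geodesics between points of $\overline{\A_{\rho_1,\rho_2}}$ are geodesics. The second property then gives $H$.
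\end{proof}

The next lemma allows us to impose a likely event on many overlapping annuli at exponential cost.

\begin{lemma}\label{lem:chain}
The following holds for all small $\lambda$. If $E\in\cF(\A_{\lambda^{5/4},\lambda^{-1/4}})$ and $\PP(E)\ge63/64$, then with probability at least $2^{-m-1}$ the event $E$ occurs for all of the fields $h^{0,\lambda^j}$, $0\le j<m$.
\end{lemma}
\begin{proof}
By scale invariance, we may assume instead that $E\in\cF(\A_{\lambda,\lambda^{-1/2}})$. For an event $F$, let $F^{(j)}$ be the event that $F$ occurs for $h^{0,\lambda^j}$. Put $\cG_j=\cF(\CC\setminus\overline{B_{\lambda^j}})$.

By the Markov property, $h|_{B_1}=\mathring h+\mathfrak h$. Here $\mathring h$ is a zero boundary GFF independent of $\cG_0$, and $\mathfrak h$ is harmonic and $\cF(\A_{1,\lambda^{-1/2}})$-measurable. Multiplying $\mathfrak h-\mathfrak h(0)$ by a cutoff function equal to $1$ on $B_{\sqrt\lambda}$ and supported in $B_{2\sqrt\lambda}$ gives a function of Dirichlet norm $O(\sqrt\lambda\sup_{B_{1/2}}|\nabla\mathfrak h|)$. Consider fields restricted to $B_{\sqrt\lambda}$ and viewed modulo constants. By the Cameron--Martin theorem, the total variation distance between the law of $\mathring h$ and the conditional law of $h$ given $\cG_0$ tends to $0$ almost surely as $\lambda\to0$. By averaging, the same holds for the unconditional law of $h$. So for small $\lambda$, with probability at least $15/16$, the conditional and unconditional laws of $h$ on $\cF(B_{\sqrt\lambda})$ are within total variation distance $1/8$.

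Let $V$ be the intersection of this last event with $\{\PP(E\mid\cG_0)\ge3/4\}$. Then $V\in\cF(\A_{1,\lambda^{-1/2}})$ by the Markov property, and $\PP(V^c)\le1/16+4/64=1/8$. Since $V^{(1)}\in\cF(B_{\sqrt\lambda})$, on $V$ we have
\[
\PP(E\cap V^{(1)}\mid\cG_0)\ge\tfrac34-\tfrac18-\tfrac18=\tfrac12.
\]
By scaling, $\PP(E^{(j)}\cap V^{(j+1)}\mid\cG_j)\ge1/2$ on $V^{(j)}$. The events $E^{(0)},\dots,E^{(j-1)}$ and $V^{(j)}$ belong to $\cG_j$. Induction gives the lower bound $2^{-m}\PP(V)$.
\end{proof}

Fix $\rho_1,\rho_2,\lambda$ so that Lemmas \ref{lem:H} and \ref{lem:chain} apply. On $\CC\setminus\{0\}$ we use the functions
\[
t(z)=\frac{\log|z|}{\log\lambda}-3,\qquad\omega(z)=\frac{\operatorname{Re}z}{|z|}.
\]
Thus $t=-3$ on the unit circle, and $t$ increases towards the origin. The circle $\{t=k\}$ has radius $r_k=\lambda^{k+3}$. Put
\[
\cC_k=\{k\le t\le k+1\},\qquad\widehat\cC_k=\{k-\tfrac15\le t\le k+\tfrac65\},\qquad y_k^\pm=\pm r_k,\qquad m_k=h_{r_k}(0)+Q\log r_k.
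\]
Note that $m_{-3}=0$. A metric is \emph{$T$-regular on $\cC_k$} if the following hold for both signs.
\begin{enumerate}
\item[(R1)] The points $y_k^\pm$ and $y_{k+1}^\pm$ are joined by a path in $\widehat\cC_k\cap\{\pm\omega>4/5\}$ of length at most $T$.
\item[(R2)] Any two points of $\cC_k\cap\{\pm\omega\ge3/5\}$ are joined by a path in $\widehat\cC_k\cap\{\pm\omega>2/5\}$ of length at most $T$.
\item[(R3)] Any two points of $\cC_k$ are joined by a path in $\widehat\cC_k$ of length at most $T$.
\item[(R4)] Every path in $\widehat\cC_k$ whose endpoints differ by at least $1/5$ in $t$ or in $\omega$ has length at least $1/T$.
\end{enumerate}
Let $E_k$ be the event that $e^{-\xi m_k}D_h$ is $\Lambda$-regular on $\cC_k$, that $|m_{k+1}-m_k|\le\Lambda$, and that $H$ occurs for $h^{0,r_k}$. By \eqref{eq:scale}, $E_k$ is the event that $E_{-3}\in\cF(\A_{\lambda^{5/4},\lambda^{-1/4}})$ occurs for $h^{0,r_k}$. Internal metrics of connected open sets are continuous, and $D_h$ induces the Euclidean topology. So we can fix $\Lambda\ge2$ with $\PP(E_{-3})\ge63/64$.

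Put $N=3n$ and
\[
\Omega=\{|m_{-2}|\le\Lambda\}\cap E_{-2}\cap\dots\cap E_N.
\]
Then $\Omega\in\cF(B_1)$, and $\PP(\Omega)\ge2^{-N-5}$ by Lemma \ref{lem:chain}.

\subsection{Adding walls and tolls to the field}
\textbf{In this subsection and the next we work on $\Omega$. No constant depends on $n$.}

We first bring all the annuli to the same size. Let $\psi$ be the continuous function of $t$ which is $0$ for $t\le-1$, equals $-\lfloor m_k\rfloor$ at $t=k$ for $0\le k\le N+1$, is linear between consecutive integers, and is constant for $t\ge N+1$. For $-2\le k\le N$ we have $|\psi+m_k|\le3\Lambda+1$ on $\widehat\cC_k$. By Weyl scaling, $D_{h+\psi}$ is $T$-regular on each of these $\cC_k$, where
\[
T=\Lambda e^{\xi(3\Lambda+1)}\ge2.
\]
From now on, (R1)--(R4) refer to $D_{h+\psi}$ and this $T$. Define $\tau$, $T_1$, $W$ and $T_2$, in this order, by
\[
e^{\xi\tau}=2T^2,\qquad T_1=e^{2\xi\tau}T,\qquad e^{\xi W}=40TT_1,\qquad T_2=e^{\xi W}T_1.
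\]
For an interval $I$, let $\beta_I(x)=\max\{0,1-5\dist(x,I)\}$. Define the bump functions
\[
w_1=\beta_{[-\frac35,\frac35]}(\omega)\beta_{[0,N]}(t),\quad
w_2=\beta_{[-\frac15,\frac15]}(\omega)\beta_{[0,N]}(t),\quad
\theta_k^\pm=\beta_{[\frac35,1]}(\pm\omega)\beta_{[k+\frac25,k+\frac35]}(t).
\]
Given \emph{tolls} $b_k^\pm\in\{0,1\}$, to be chosen below, put
\[
\phi=\tau w_1+Ww_2+\tau\sum_{k=0}^{N-1}(b_k^+\theta_k^++b_k^-\theta_k^-),\qquad g=h+\psi+\phi.
\]
In this subsection and the next, lengths and geodesics are those of $D_g$. Define the tube, the walls and the two lanes by
\[
\cT=\{0\le t\le N\},\qquad\cW=\cT\cap\{|\omega|\le\tfrac35\},\qquad\cL^\pm=\cT\cap\{\pm\omega\ge\tfrac35\}.
\]
For a path $\sigma$, let $\Delta(\sigma)$ be the absolute difference between the values of $t$ at its endpoints. Whatever the tolls are, Weyl scaling gives the following.
\begin{enumerate}
\item[(L1)] The paths in (R1) have length at most $T$ if $b_k^\pm=0$ or $k=-1$, since $\phi$ then vanishes on them. The paths in (R2) have length at most $T_1$, since $\phi\le2\tau$ on them. The paths in (R3) have length at most $T_2$, and at most $T$ if $k=-2$.
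\item[(L2)] A path $\sigma\subseteq\cW$ has length at least $2T\lfloor\Delta(\sigma)\rfloor$. This follows from (R4), since $\phi\ge\tau$ on $\cW$.
\item[(L3)] A path in $\cT$ which meets both $\{\omega=0\}$ and $\{|\omega|=1/5\}$ has length at least $40T_1$. This follows from (R4), since $\phi\ge W$ on $\cT\cap\{|\omega|\le1/5\}$.
\end{enumerate}

Let $\cH^\pm=\{\pm\omega\ge0,\ -1\le t\le N+1\}$. For $z\in\cH^\pm$, let $f^\pm(z)$ be the infimum of the lengths of paths in $\cH^\pm$ from $y_0^\pm$ to $z$. The next lemma balances the two lanes. It is important that the error depends on neither $N$ nor $W$.

\begin{lemma}\label{lem:tolls}
The tolls can be chosen, as measurable functions of $h|_{B_1}$, so that
\[
|f^\pm(z)-Tt(z)|\le3T_1\qquad\text{for all }z\in\cL^\pm.
\]
\end{lemma}
\begin{proof}
Since $\theta_k^\mp$ vanishes on $\cH^\pm$, the two signs can be treated separately, and we drop the sign. For $0\le k\le N$, let $\mu_k$ be the infimum of $f$ on $\cH\cap\{t=k\}$. By stopping paths when they first reach $\{t=k\}$, we see that $\mu_k$ does not depend on the $b_j$ with $j\ge k$. Choose $b_0,b_1,\dots$ successively by the following rule: set $b_k=1$ if and only if the choice $b_k=0$ would give $\mu_{k+1}<T(k+1)$.

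\emph{Step 1. The lower bound.} We show by induction that $\mu_k\ge Tk$, starting from $\mu_0=0$. If $b_k=0$, the bound for $\mu_{k+1}$ holds by the rule. If $b_k=1$, then $\phi\ge\tau$ on all of $\cH\cap\{k+2/5\le t\le k+3/5\}$, and (R4) gives $\mu_{k+1}\ge\mu_k+2T$. It follows that $f(z)\ge\mu_{\lfloor t(z)\rfloor}\ge Tt(z)-T$ for $z\in\cL$.

\emph{Step 2. The upper bound.} We show by induction that
\begin{equation}\label{eq:fy}
f(y_k)\le Tk+2T_1\qquad(0\le k\le N).
\end{equation}
This is clear for $k=0$. If $b_k=0$, then $f(y_{k+1})\le f(y_k)+T$ by (L1).

Suppose that $b_k=1$. Then there is a path in $\cH$ from $y_0$, stopped on first reaching $\{t=k+1\}$, whose length with $b_k$ reset to $0$ is less than $T(k+1)$. Split it at its first visit to $\{t=k\}$. The length of the first part does not depend on $b_k$, and it is at least $Tk$ by Step 1. So with $b_k$ reset to $0$, the second part has length less than $T$. The second part contains a crossing of $\cC_k$, which by (L2) cannot lie in $\cW$. Hence the path visits a point $z\in\cL\cap\cC_k$. Restoring $b_k=1$ multiplies the length of the second part by at most $e^{\xi\tau}$. Thus $f(z)\le T(k+1)+T_1$, and (L1) gives $f(y_{k+1})\le f(z)+T_1$. This proves \eqref{eq:fy}.

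Finally, for $z\in\cL\cap\cC_k$ with $0\le k<N$, (L1) and \eqref{eq:fy} give $f(z)\le f(y_k)+T_1\le Tt(z)+3T_1$.
\end{proof}

\subsection{Geodesics stay in their lanes}
Fix the tolls as in Lemma \ref{lem:tolls}.

\begin{lemma}\label{lem:cost}
Every path $\sigma\subseteq\cT$ which starts in $\cL^+\cup\cL^-$ satisfies $\ell(\sigma)\ge T\Delta(\sigma)-7T_1$. If it meets $\{\omega=0\}$, then $\ell(\sigma)\ge T\Delta(\sigma)+6T_1$.
\end{lemma}
\begin{proof}
An \emph{excursion} is the restriction of $\sigma$ to the closure of a maximal time interval on which $|\omega|<3/5$. Call it \emph{deep} if it meets $\{\omega=0\}$. By uniform continuity, the number $j$ of deep excursions is finite. Cut $\sigma$ into pieces $\sigma'$ of three kinds.
\begin{itemize}
\item The $j$ deep excursions. Averaging the bounds (L2) and (L3) gives $\ell(\sigma')\ge T\Delta(\sigma')-T+20T_1\ge T\Delta(\sigma')+19T_1$.
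\item The last excursion, if $\sigma$ ends outside the lanes and this excursion is not deep. By (L2), $\ell(\sigma')\ge T\Delta(\sigma')-T_1$.
\item The remaining pieces, of which there are at most $j+1$. Each avoids $\{\omega=0\}$, so it lies in one of the sets $\cH^\pm$ and has both endpoints in the corresponding lane. Its length is at least the difference of the values of $f^\pm$ at its endpoints. By Lemma \ref{lem:tolls}, $\ell(\sigma')\ge T\Delta(\sigma')-6T_1$.
\end{itemize}
Adding these bounds gives $\ell(\sigma)\ge T\Delta(\sigma)-7T_1+13jT_1$.
\end{proof}

\begin{lemma}\label{lem:lanes}
Let $n>18T_1$ and $v\notin B_1$. For every $D_g$-geodesic $P^+$ from $y_n^+$ to $v$, there is a $D_g$-geodesic $P^-$ from $y_n^-$ to $v$ such that $P^+([0,n])\cap P^-=\emptyset$ and the $D_g$-Hausdorff distance between $P^+$ and $P^-$ is at most $2T_2+11T_1$.
\end{lemma}
\begin{proof}
We have $g=h$ on $\cC_{-2}$, and $H$ occurs for $h^{0,r_{-2}}$. So there is a point $Z\in\cC_{-2}$ which lies on every geodesic from $y_n^+$ or $y_n^-$ to $v$. We may therefore choose a geodesic $P^-$ from $y_n^-$ to $v$ which agrees with $P^+$ from $Z$ onwards. Going through $y_0^\pm$ and $y_{-1}^\pm$, and using \eqref{eq:fy} and (L1), we find
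\begin{equation}\label{eq:toZ}
D_g(y_n^\pm,Z)\le Tn+2T_1+2T\le Tn+4T_1.
\end{equation}

Let $\sigma^\pm$ be $P^\pm$ stopped on first hitting $\partial\cT$. It ends before $P^\pm$ reaches $Z$, so $\ell(\sigma^\pm)\le Tn+4T_1$. If it ended on $\{t=N\}$, Lemma \ref{lem:cost} would give $\ell(\sigma^\pm)\ge2Tn-7T_1$, which is too large. So it ends on $\{t=0\}$, and $\Delta(\sigma^\pm)=n$. Lemma \ref{lem:cost} now shows that
\[
\sigma^\pm\subseteq\{\pm\omega>0\}\qquad\text{and}\qquad\ell(\sigma^\pm)\ge Tn-7T_1.
\]
By \eqref{eq:toZ}, the part of $P^\pm$ between the end of $\sigma^\pm$ and $Z$ has length at most $11T_1$.

Let $s\le n$. Since $Tn-7T_1-s>11T_1$, the point $P^+(s)$ lies on $\sigma^+$ and is at distance more than $11T_1$ from $Z$. So it lies neither on $\sigma^-$ nor on the part of $P^-$ between $\sigma^-$ and $Z$. It does not lie on the common part after $Z$, because $P^+$ is simple. Thus $P^+([0,n])\cap P^-=\emptyset$.

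For the Hausdorff distance, take $x\in P^+$; the case $x\in P^-$ is symmetric. If $x\notin\sigma^+$, then $D_g(x,P^-)\le11T_1$. If $x\in\sigma^+$ and $t(x)\le n$, then $\sigma^-$ meets the circle $\{t=t(x)\}$, so $D_g(x,P^-)\le T_2$ by (L1). If $x\in\sigma^+$ and $t(x)>n$, then after $x$ the geodesic $\sigma^+$ returns to $\{t=n\}$ at some point $y$. In this case $D_g(y_n^+,x)\le D_g(y_n^+,y)\le T_2$, so $D_g(x,y_n^-)\le2T_2$.
\end{proof}

\subsection{Completing the proof of the lower bound}
\begin{proof}[Proof of Proposition \ref{prop:fork}]
On $\Omega$, the function $\Phi=\psi+\phi$ is determined by $h|_{B_1}$, which is $\cF(B_1)$-measurable because $h_1(0)=0$. The increments of $\psi$ over the intervals $[k,k+1]$, $-1\le k\le N$, are integers of absolute value at most $3\Lambda+1$. So $\Phi$ takes at most $(6\Lambda+3)^{N+2}4^N$ values.

Each value is a Lipschitz function with compact support in $B_1$. Its gradient vanishes outside $\{-1\le t\le N+1\}$ and is bounded by a constant times $1/|z|$. Hence $\|\Phi\|_\nabla^2\le C'n$ for a constant $C'$. Recall that $\PP(\Omega)\ge2^{-N-5}$. After increasing $C'$, there is thus a deterministic value $\Phi_0$ such that $\Omega_0=\Omega\cap\{\Phi=\Phi_0\}$ has probability at least $e^{-C'n}$.

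Let $F_n\in\cF(B_1)$ be the event that $\Omega_0$ occurs for the field $h-\Phi_0$. By \eqref{eq:CM}, $\PP(F_n)\ge e^{-3C'n}$. On $F_n$, the field $g$ constructed from $h-\Phi_0$ is $h$ itself. Lemma \ref{lem:lanes} therefore gives the result, with $u=y_n^+$ and $C_1=\max\{3C',2T_2+11T_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to treat a fixed disc $U$ whose closure avoids the unit circle, since every non-empty open set contains one of countably many such discs. After decreasing $c$, it also suffices to treat dyadic $\eps$. Define $r$, $L$, $R$ and $n$ by
\[
r^{\xi Q}=e^{-\xi}\eps/C_1,\qquad L=\log r^{-1},\qquad R=r^{1/10},\qquad n=\lfloor L/(100C_1)\rfloor.
\]
Choose disjoint discs $B_R(z_1),\dots,B_R(z_m)$ in $U$, with $m$ of order $r^{-1/5}$. Let $F^i\in\cF(B_r(z_i))$ be the event that $F_n$ occurs for $h^{z_i,r}$, so that $\PP(F^i)\ge r^{0.01}$. Call $i$ \emph{successful} if $F^i$ occurs and $|h_r(z_i)|\le1$.

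If $i$ is successful, the factor $r^{\xi Q}e^{\xi h_r(z_i)}$ in \eqref{eq:scale} lies between $e^{-2\xi}\eps/C_1$ and $\eps/C_1$. Proposition \ref{prop:fork} then gives a point $u\in B_r(z_i)$ such that, for every geodesic $P$ from $u$ to a point $v\notin U$, some geodesic $P'$ ending at $v$ satisfies
\[
d_H(P,P')\le\eps,\qquad P\big([0,e^{-2\xi}n\eps/C_1]\big)\cap P'=\emptyset.
\]
Since $L\ge(\xi Q)^{-1}\log\eps^{-1}$, this is the required conclusion, with $c$ depending only on $\gamma$. It remains to find a successful index.

Let $X_i=h_r(z_i)-h_R(z_i)$, and let $\cG$ be generated by all the $h_R(z_j)$ and all the $\cF(B_r(z_j))$. The covariance of $X_i$ with the pairing of $h$ against a signed measure $\nu$ of total mass zero is
\[
\int\log\frac{\max\{|w-z_i|,R\}}{\max\{|w-z_i|,r\}}\,\nu(dw).
\]
The integrand is constant on $\overline{B_r(z_i)}$ and vanishes outside $B_R(z_i)$, in particular on the unit circle. So the $X_i$ are independent centred Gaussian variables of variance $\log(R/r)=0.9L$, and they are independent of $\cG$.

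Each $h_R(z_i)$ has variance $0.1L+O(1)$. By a union bound, the event $\max_i|h_R(z_i)|\le0.3L$ fails with probability $O(r^{1/4})$. On this event, for small $r$,
\[
\PP\big(|h_r(z_i)|\le1\mid\cG\big)\ge\frac2{\sqrt{1.8\pi L}}\exp\Big(-\frac{(0.3L+1)^2}{1.8L}\Big)\ge r^{0.06}.
\]
We now use conditional independence, and then Lemma \ref{lem:decouple} for the disjoint discs $B_r(z_i)$:
\[
\PP(\text{no index is successful})\le O(r^{1/4})+\EE\prod_{i=1}^m\big(1-r^{0.06}\ind_{F^i}\big)\le O(r^{1/4})+(1-r^{0.07})^{m/\kappa}.
\]
Since $m$ is of order $r^{-1/5}$, the right side is summable over dyadic $\eps$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Open problems}
Let $\delta(\eps)$ be the infimum of the $\delta$ for which \eqref{eq:main} holds for all geodesics $P,P'$ with $u,v\in B_1$ and $d_H(P,P')\le\eps$. By Theorems \ref{thm:upper} and \ref{thm:lower}, the ratio $\delta(\eps)/(\eps\log\eps^{-1})$ almost surely lies between two positive deterministic constants for all small $\eps$.

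\begin{problem}
Does this ratio converge as $\eps\to0$? Is the order $\eps\log\eps^{-1}$ also optimal in the Euclidean version of Theorem \ref{thm:upper}?
\end{problem}

Our upper bound relies on Proposition \ref{prop:BK} and on H\"older continuity, both of which are available for $\gamma<2$.

\begin{problem}
Does strong confluence hold for the critical metric, $\gamma=2$, and if so at what rate?
\end{problem}

\end{document}
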